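# Upwind discontinuous Galerkin methods preserve the exponential decay of waves on unstructured meshes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the wave equation with boundary or localized interior damping, and Maxwell's equations with an absorbing boundary, on Lipschitz polyhedra. We prove that the standard upwind discontinuous Galerkin (DG) method decays exponentially at a mesh-independent rate if and only if the continuous problem decays exponentially. This holds for every polynomial degree and all quasi-uniform simplicial meshes, without filtering or added viscosity. It extends to Runge–Kutta time stepping, and it gives error estimates whose constants are independent of time and of frequency.

## 1. Introduction

### The problem

Banks, Ito and Wang [BIW] observed that standard discretizations of the boundary-damped wave equation lose its exponential decay: the discrete rate tends to zero with the mesh size $h$. The cause is spurious high-frequency waves that barely propagate. A uniform rate is the standard hypothesis for convergence of discrete optimal feedbacks, and many remedies have been proposed. Irregular meshes are a long-standing open case of this theory; see the surveys [Z, EZ].

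### Previous results

- **Uniform grids.** Adding artificial viscosity restores uniform decay [TZ, MP]. Conservative high-order DG methods on Cartesian grids lose uniform observability unless the data are filtered [LW].
- **One dimension.** Uniform boundary observability or decay is known for specially graded meshes [EMZ], for mixed elements [DMM], and for stabilized high-order elements [DIM].
- **General meshes.** Ervedoza [E] proved uniform observability for spectrally filtered data, and Miller [Mi] improved the filtering scale. For interior damping, this gives uniform decay after adding an artificial viscosity. Without such a modification, uniform decay is known when the damping acts everywhere [EK].
- **Time-harmonic problems.** Feng and Wu [FW] constructed a piecewise linear DG method for Maxwell's equations that is stable for all $h$ and all wave numbers $k$, with a constant that blows up as $h\to0$. For the Helmholtz equation, Wu [Wu] removed this blow-up for linear elements under $H^2$ regularity. Yue [Y] removed it for hybridizable DG methods, with $k$ in a compact interval. The sharp high-order estimates of [GS] require smoothness and a resolution condition.

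### What is new

Theorem 1 shows that the ordinary upwind DG method, of any degree $p\ge0$, decays uniformly whenever the differential equation decays exponentially. To my knowledge, it is the first uniform boundary stabilization result on general unstructured meshes in more than one dimension. For localized interior damping, it removes the artificial viscosity of [E] and keeps high-order accuracy. In the frequency domain, it gives a stability bound that is uniform in $h$ and $k$ together, for every degree and on possibly nonconvex polyhedra.

The degree is fixed and the meshes are quasi-uniform. Where reflecting and absorbing faces meet, we need the condition (G) below. Sound-hard and perfectly conducting boundaries are not treated.

### The idea

The key observation of [FW] is that $\operatorname{curl}\operatorname{curl}$ annihilates linear polynomials. As a result, dissipative jump penalties control the whole discrete solution, on any domain.

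We use this in the following form: a first-order differential operator is nilpotent on polynomials of degree $p$. This gives a uniform resolvent bound for
$$|k|\ge k_h:=h^{-(2p+1)/(2p+2)} .$$
For $|k|\le k_h$, we show that exact waves can be approximated to order $h^{1/2}$, even near edges and corners. This is exactly the order needed to transfer the continuous resolvent bound by duality, so the two ranges meet without a gap. A two-range argument of this kind appears for linear elements in [Wu].

## 2. Setting and results

### 2.1 The equations

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polygon or polyhedron, scaled to have diameter at most $1$. Its boundary $\Gamma$ has outer normal $n$. Divide the closed faces of $\Gamma$ into two classes, with unions $\Gamma_D$ and $\Gamma_I$. For $u=(e,w)$ consider
$$\varepsilon\,\partial_te+D'w+\sigma e=0,\qquad \mu\,\partial_tw+De=0\qquad\text{in }\Omega,$$
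$$\gamma e=0\ \text{ on }\Gamma_D,\qquad \gamma'w=\beta\,\gamma e\ \text{ on }\Gamma_I .$$
The scalars $\varepsilon,\mu$ are positive and Lipschitz on $\overline\Omega$. We assume $0\le\sigma\in L^\infty(\Omega)$, $\beta>0$, and $\beta,\beta^{-1}\in L^\infty(\Gamma_I)$. There are two cases.

| | $De$ | $D'w$ | $\gamma e$ | $\gamma'w$ |
|---|---|---|---|---|
| (W) wave equation | $\nabla e$ | $\operatorname{div}w$ | $e$ | $w\cdot n$ |
| (M) Maxwell, $d=3$ | $\operatorname{curl}e$ | $-\operatorname{curl}w$ | $(n\times e)\times n$ | $w\times n$ |

In case (W), setting $u=(\partial_t\phi,-\mu^{-1}\nabla\phi)$ gives the usual second-order damped wave equation. In case (M) we take $\Gamma_D=\emptyset$ and $\sigma=0$. Throughout we assume:

**(G)** Either $\Gamma_D\cap\Gamma_I=\emptyset$ (one of them may be empty), or all of the following hold:

- $\Gamma$ is connected;
- faces of different classes that share an edge (a corner if $d=2$) meet at an interior angle less than $\pi$;
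- there is a real Lipschitz field $b$ with $b\cdot n\ge1$ on $\Gamma_I$ and $b\cdot n\le-1$ on $\Gamma_D$.

In the disjoint case such a field always exists: multiply a smooth field transversal to $\Gamma$ by a function equal to $1$ near $\Gamma_I$ and $-1$ near $\Gamma_D$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the complex $L^2(\Omega)$ product and norm, and $\langle\cdot,\cdot\rangle$ for surface products. Put
$$M=\operatorname{diag}(\varepsilon,\mu),\quad S=\operatorname{diag}(\sigma,0),\quad Au=(D'w,De),\quad (u,v)_M=(Mu,v).$$
Extend $M$ to a bounded Lipschitz function on $\mathbb R^d$, with Lipschitz constant $\Lambda$. For constant coefficients, $\Lambda=0$.

The system is $u'+Lu=0$, where $L=M^{-1}(A+S)$. The domain $\mathcal D(L)$ consists of the $u\in L^2$ with $Au\in L^2$ and $\gamma e\in L^2(\Gamma)$ that satisfy the boundary conditions. Green's formula and the Lax–Milgram lemma give the standard facts that $L$ is m-accretive for $(\cdot,\cdot)_M$, that $L^*=JLJ$ with $J(e,w)=(e,-w)$, and that
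$$\operatorname{Re}(Lu,u)_M=\|\beta^{1/2}\gamma e\|_{\Gamma_I}^2+\|\sigma^{1/2}e\|^2. \tag{1}$$

The stationary states form the space
$$N=\ker L=\ker L^*=\{u:\ Au=0,\ \gamma e=0\text{ on }\Gamma,\ \gamma'w=0\text{ on }\Gamma_I\}.$$
Its $M$-orthogonal complement $X$ reduces $L$ and is invariant under $J$. Let $P_N$ and $P_X$ be the $M$-orthogonal projections. For $u\in X$ we have
$$\text{(W)}\ \ \mu w=\nabla\phi,\ \ \phi\in H^1(\Omega),\ \ \phi|_{\Gamma_D}=0;\qquad\text{(M)}\ \ \operatorname{div}(\varepsilon e)=\operatorname{div}(\mu w)=0. \tag{2}$$

Let $\rho\in(0,\infty]$ be the least constant such that
$$\|z\|_M\le\rho\,\|(ik+L)z\|_M\qquad\text{for all }k\in\mathbb R,\ z\in\mathcal D(L)\cap X.$$
We use Wei's form of the Gearhart–Prüss theorem [We]:

**(GP)** If $T$ is m-accretive on a Hilbert space and $\|(ik+T)v\|\ge\kappa\|v\|$ for all $k\in\mathbb R$ and $v\in\mathcal D(T)$, then $\|e^{-tT}\|\le e^{\pi/2-\kappa t}$.

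By (GP) and the Laplace transform, $e^{-tL}$ is exponentially stable on $X$ exactly when $\rho<\infty$. In that case $ik+L$ and its adjoint have inverses on $X$ of norm at most $\rho$.

### 2.2 The scheme

Take a conforming simplicial mesh of $\Omega$. Each element $K$ has diameter at most $h\le1$ and contains a ball of radius $\vartheta h$, where $\vartheta>0$ is fixed. Let $V_h$ be the space of fields that are polynomials of degree at most $p$ on each element. Let $\Pi$ and $\Pi_M$ be the orthogonal projections onto $V_h$ for $(\cdot,\cdot)$ and $(\cdot,\cdot)_M$.

The operators $A_h,D_h,D_h'$ act elementwise. On the set $\mathcal F$ of interior faces, $[v]=v^+-v^-$ and $\{v\}=(v^++v^-)/2$, with $n$ pointing from $+$ to $-$. On $\Gamma$ put $[v]=v$. For piecewise $H^1$ fields define
$$\begin{aligned}c_h(e,w)&=(D_he,w)-\langle\gamma[e],\gamma'\{w\}\rangle_{\mathcal F}-\langle\gamma e,\gamma'w\rangle_{\Gamma_D}-\langle\theta\gamma e,\gamma'w\rangle_{\Gamma_I}\\
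&=-(e,D_h'w)+\langle\gamma\{e\},\gamma'[w]\rangle_{\mathcal F}+\langle(1-\theta)\gamma e,\gamma'w\rangle_{\Gamma_I}.\end{aligned}\tag{3}$$
The two lines agree by Green's formula. For $u=(e,w)$ and $v=(\tilde e,\tilde w)$ put
$$\begin{aligned}s_h(u,v)={}&\langle\alpha\gamma[e],\gamma[\tilde e]\rangle_{\mathcal F\cup\Gamma_D}+\langle\alpha'\gamma'[w],\gamma'[\tilde w]\rangle_{\mathcal F}+(\sigma e,\tilde e)\\&+\langle(1-\theta)\beta\gamma e,\gamma\tilde e\rangle_{\Gamma_I}+\langle\theta\beta^{-1}\gamma'w,\gamma'\tilde w\rangle_{\Gamma_I},\\
a_h(u,v)={}&c_h(e,\tilde w)-\overline{c_h(\tilde e,w)}+s_h(u,v).\end{aligned}$$
The weights $\alpha,\alpha',\theta,1-\theta$ may be any functions lying between two fixed positive constants. The usual upwind flux [HW] corresponds to
$$\alpha=\tfrac1{2Z_0},\ \ \alpha'=\tfrac{Z_0}2\ \text{ on }\mathcal F,\qquad\alpha=\tfrac1{Z_0}\ \text{ on }\Gamma_D,\qquad\theta=\tfrac{\beta Z_0}{1+\beta Z_0},\qquad Z_0=\sqrt{\mu/\varepsilon}.$$

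The scheme is $u_h'+L_hu_h=0$, where $(L_hu,v)_M=a_h(u,v)$ for $u,v\in V_h$. Let $N_h=\ker L_h$, and let $X_h$ be its $M$-orthogonal complement in $V_h$. We show in Section 3 that $N_h=N\cap V_h$. Thus every discrete stationary state is an exact one, and $\Pi_MX\subset X_h$.

Constants, including those hidden in $\lesssim$ and $O(\cdot)$, depend only on the geometry, the coefficients, $p$, $\vartheta$ and the bounds on the weights.

### 2.3 Results

**Theorem 1.** There are constants $c_0,c_1\in(0,1]$ with the following properties.

**(a)** Suppose $\rho<\infty$ and put $\kappa=c_1(1+\rho)^{-2}$. On every mesh with $\Lambda h^{1/2}(1+\rho)\le c_0$,
$$\|(ik+L_h)u\|_M\ge\kappa\|u\|_M,\qquad\|e^{-tL_h}u\|_M\le e^{\pi/2-\kappa t}\|u\|_M$$
for all $u\in X_h$, $k\in\mathbb R$ and $t\ge0$. If $\varepsilon$ and $\mu$ are constant, there is no restriction on $h$.

**(b)** Conversely, suppose $\|e^{-tL_h}\|_M\le C'e^{-\kappa't}$ on $X_h$, with fixed $C',\kappa'>0$, along one sequence of meshes with $h\to0$. Then $\rho\le C'/\kappa'$.

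**Corollary 2 (the classical geometries).** Let $\varepsilon=\mu=1$ and $\sigma=0$. Suppose that, for some $x_0\in\mathbb R^d$, we have $(x-x_0)\cdot n>0$ on $\Gamma_I$ and $(x-x_0)\cdot n\le0$ on $\Gamma_D$. Then the conclusion of Theorem 1(a) holds for all $h$. If $\Omega$ is convex, (G) is automatic for such a partition.

The next two results assume the hypotheses of Theorem 1(a).

**Corollary 3 (time stepping).** Let $\mathcal R(\lambda)=1+\lambda+O(\lambda^2)$ be a rational function with $|\mathcal R(iy)|\le1$ for small real $y$. There is $c_2>0$ such that, for $0<\tau\le c_2h$,
$$\|\mathcal R(-\tau L_h)^ju\|_M\le4e^{-\kappa j\tau/100}\|u\|_M\qquad(u\in X_h,\ j\ge0).$$
This covers the classical explicit Runge–Kutta methods of orders three and four, and the midpoint rule.

**Corollary 4 (error estimates).** Let $1\le s\le p+1$ be an integer.

**(a)** Let $u\in C^1([0,\infty);L^2)\cap C([0,\infty);\mathcal D(L)\cap H^s)$ solve $u'+Lu=f$. Let $u_h'+L_hu_h=\Pi_Mf$ and $u_h(0)=\Pi_Mu(0)$. Then
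$$\sup_{t\ge0}\|u(t)-u_h(t)\|\lesssim\kappa^{-1}h^{s-1/2}\sup_{t\ge0}\|u(t)\|_{H^s}.$$

**(b)** Let $k\neq0$ be real, and let $u\in\mathcal D(L)\cap H^s$ solve $(ik+L)u=f$. Then $(ik+L_h)u_h=\Pi_Mf$ has a unique solution, and uniformly in $k$,
$$\|u-u_h\|\lesssim\kappa^{-1}h^{s-1/2}\|u\|_{H^s}.$$

## 3. Finite element preliminaries

Define
$$|u|_*^2=s_h(u,u)=\operatorname{Re}a_h(u,u),\qquad\|v\|_\partial^2=\|v\|^2+\sum_K\|v\|_{\partial K}^2 .$$
For piecewise polynomials of bounded degree, $\|v\|_\partial\lesssim h^{-1/2}\|v\|$ and $\|A_hv\|\lesssim h^{-1}\|v\|$.

Use the first line of (3) for $c_h(e,\tilde w)$ and the second for $c_h(\tilde e,w)$, and then the reverse. This gives
$$|a_h(u,v)-(A_hu,v)|\lesssim|u|_*\|v\|_\partial, \tag{4}$$
$$|a_h(u,v)+(u,A_hv)|\lesssim\|u\|_\partial|v|_*. \tag{5}$$
With the first choice, the terms on $\Gamma_I$ add up to
$$\langle\gamma'w-\beta\gamma e,\ \theta\beta^{-1}\gamma'\tilde w-(1-\theta)\gamma\tilde e\rangle_{\Gamma_I}.$$
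Hence, for piecewise $H^1$ fields,
$$a_h(u,v)=(Lu,v)_M\qquad\text{if }u\in\mathcal D(L). \tag{6}$$
By (4), for each $u\in V_h$ there is $\ell\in V_h$ with
$$\Pi(ML_hu)=A_hu+\ell,\qquad\|\ell\|\lesssim h^{-1/2}|u|_*. \tag{7}$$

If $L_hu=0$, then $|u|_*=0$, and (7) gives $A_hu=0$. So $u\in N$. Conversely, $u\in N\cap V_h$ has $|u|_*=0$ and $A_hu=0$, so $a_h(u,\cdot)=a_h(\cdot,u)=0$ by (4) and (5). Thus $N_h=N\cap V_h$, and $X_h$ reduces $L_h$.

We use two known approximation results.

**Conforming averaging** [KP, HPSS, EG]. For each $u\in V_h$ there is a piecewise polynomial $u^c=(e^c,w^c)$ of degree at most $p+1$ such that $Au^c\in L^2$, $\gamma e^c=0$ on $\Gamma$, $\gamma'w^c=0$ on $\Gamma_I$, and
$$\|\delta\|\lesssim h^{1/2}|u|_*,\qquad\delta:=u^c-u. \tag{8}$$
It is obtained by averaging the Lagrange, Raviart–Thomas or Nédélec degrees of freedom and setting the relevant boundary ones to zero. In particular $u^c\in\mathcal D(L)$, and inverse estimates give
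$$r:=MLu^c-A_hu=A_h\delta+S\delta+Su,\qquad\|r\|\lesssim h^{-1/2}|u|_*. \tag{9}$$

**Approximation of stationary states.**
$$\inf_{\nu_h\in N_h}\|\nu-\nu_h\|\lesssim\|\nu-\Pi\nu\|\qquad(\nu\in N). \tag{10}$$
In case (W), $\nu=(0,w)$ with $\operatorname{div}w=0$ and $w\cdot n=0$ on $\Gamma_I$. By [EGSV, Theorem 3.2], there is a Raviart–Thomas field of index $p$ with the same two properties, at distance $O(\|w-\Pi w\|)$ from $w$. Being divergence free, it has degree at most $p$.

In case (M), each component of $\nu$ extends by zero to a curl-free field on $\mathbb R^3$. It therefore equals $\nabla\psi$, with $\psi$ locally constant on $\Gamma$. By Veeser's theorem [V], there is a continuous piecewise polynomial $\psi_h$ of degree $p+1$, with the same boundary values, such that
$$\|\nabla(\psi-\psi_h)\|^2\lesssim\sum_K\min_{\deg q\le p+1}\|\nabla(\psi-q)\|_K^2\lesssim\|\nabla\psi-\Pi\nabla\psi\|^2 .$$
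The last step holds because averaged Taylor polynomials are $L^2$-bounded projections that commute with differentiation.

Finally, $\bar M$ denotes the elementwise mean of $M$. It satisfies $|M-\bar M|\le\Lambda h$.

## 4. High frequencies

This section uses no assumption on the physical damping.

**Proposition 5.** Let $|k|\ge k_h$, $u\in V_h$ and $f=(ik+L_h)u$. Then
$$\|u\|\lesssim h^{1/2}\|f\|+|u|_*+\Lambda h^{1/2}\|u\|.$$

*Proof.* Put $B=\bar M^{-1}A_h$, acting on $V_h$. By (7),
$$(ik+B)u=\bar M^{-1}\big(\Pi(Mf)-\ell-ik\,\Pi((M-\bar M)u)\big).$$
The operator $B$ lowers the polynomial degree, so $B^{p+1}=0$. Also $\|B\|\lesssim h^{-1}$. Therefore
$$(ik+B)^{-1}=\sum_{j=0}^p\frac{(-B)^j}{(ik)^{j+1}},\qquad\|(ik+B)^{-1}\|\lesssim\omega:=|k|^{-1}\max\{1,(|k|h)^{-p}\}.$$
It follows that
$$\|u\|\lesssim\omega\big(\|f\|+h^{-1/2}|u|_*+\Lambda|k|h\|u\|\big).$$
The hypothesis says $|k|h\ge h^{1/(2p+2)}$, so $(|k|h)^{-j}\le h^{-1/2}$ for $0\le j\le p+1$. Hence $\omega\le h^{1/2}$ and $\omega|k|h\le h^{1/2}$. ∎

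## 5. Approximation of exact waves

In this section $k\in\mathbb R$ and
$$z=(e,w)\in\mathcal D(L)\cap X,\qquad g=(ik+L)z,\qquad R=\|z\|+\|g\|.$$
Put $\mathcal Cz=\operatorname{curl}w$ in case (W), and $\mathcal Cz=(\operatorname{div}e,\operatorname{div}w)$ in case (M). By the equation, (2) and (1),
$$\|Az+ikMz\|+\|\mathcal Cz\|+\|\gamma e\|_\Gamma+\|\gamma'w\|_{\Gamma_I}\lesssim R. \tag{11}$$

### 5.1 A trace bound independent of frequency

Let $W$ be the space of vector fields $v\in L^2$ whose divergence and curl lie in $L^2$, and whose normal or tangential trace lies in $L^2(\Gamma)$. By [C, CD], both traces then lie in $L^2(\Gamma)$, and smooth fields are dense in $W$. Consequently Green's formulas hold on $W$. So does the Rellich identity, for any real Lipschitz field $b$:
$$\begin{aligned}\int_\Gamma\mathcal B_b(v)={}&2\operatorname{Re}\int_\Omega\big[(\operatorname{div}v)\,b\cdot\bar v+(\operatorname{curl}v\times\bar v)\cdot b\big]\\&+\int_\Omega\Big[2\operatorname{Re}\sum_{i,j}(\partial_ib_j)v_i\bar v_j-(\operatorname{div}b)|v|^2\Big].\end{aligned} \tag{12}$$
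Here, with $v_T$ the tangential part of $v$,
$$\mathcal B_b(v)=(b\cdot n)\big(|v\cdot n|^2-|v_T|^2\big)+2\operatorname{Re}\big((v\cdot n)\,b\cdot\bar v_T\big).$$
Identity (12) is the divergence theorem for $2\operatorname{Re}((b\cdot\bar v)v)-|v|^2b$. Planar fields are regarded as fields in $\mathbb R^3$.

**Lemma 6.** The vector components of $z$ belong to $W$, and $\|z\|_\Gamma\lesssim R$.

*Proof.* Let $b$ be the field from (G).

*Case (M).* Both $e$ and $w$ lie in $W$ by (11). Apply (12) to $e$ with the field $\varepsilon b$, and to $w$ with the field $\mu b$, and add. By (11), the right side is $O(R^2)$ plus
$$2\operatorname{Re}\int_\Omega ik\,\varepsilon\mu\,(\bar e\times w+e\times\bar w)\cdot b .$$
This term vanishes because the bracket is real. The tangential traces are $O(R)$, and $b\cdot n\ge1$. Young's inequality then bounds the normal traces by $O(R)$.

*Case (W).* We first show that $w\in W$. If $\Gamma_D\cap\Gamma_I=\emptyset$, a smooth cutoff splits $w$ into a field with normal trace in $L^2(\Gamma)$ and a field with zero tangential trace.

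Otherwise, the potential in (2) satisfies $\Delta\phi\in L^2$, $\phi|_{\Gamma_D}=0$ and $\partial_n\phi|_{\Gamma_I}=\mu\beta e\in L^2$. We use [VV, Theorem 1.1], which extends a theorem of R. M. Brown. Under the connectedness and angle conditions of (G), it solves the mixed Laplace problem on a polyhedron, with Dirichlet data in $H^1(\Gamma)$ and Neumann data in $L^2(\Gamma_I)$. The gradient of the solution has nontangential maximal function in $L^2(\Gamma)$.

Subtract from $\phi$ an $H^2$ function with the same Laplacian, and apply this theorem to the data of the difference. Uniqueness of weak solutions gives $\partial_n\phi\in L^2(\Gamma)$, so $w\in W$. For $d=2$, argue on $\Omega\times(0,1)$ with zero Neumann data on the top and bottom.

Now apply (12) to $w$. By (11) and an integration by parts,
$$\begin{aligned}\int_\Gamma\mathcal B_b(w)&=2\operatorname{Re}(\varepsilon e,\ b\cdot ikw)+O(R^2)=-\int_\Omega\frac\varepsilon\mu\,b\cdot\nabla|e|^2+O(R^2)\\&=-\int_\Gamma\frac\varepsilon\mu(b\cdot n)|e|^2+O(R^2)=O(R^2).\end{aligned}$$
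On $\Gamma_D$ we have $w_T=0$, so $\mathcal B_b(w)\le-|w|^2$. On $\Gamma_I$ we have $\mathcal B_b(w)\le-\frac12|w_T|^2+C|w\cdot n|^2$. Together with (11), this proves the lemma. ∎

### 5.2 Approximation to order $h^{1/2}$

The field $z$ need not lie in $H^1$. We split it by spatial frequency, in the spirit of [MS]. We do so after extension by zero, so that Lemma 6 is the only boundary information required.

**Lemma 7.** Let $|k|\le k_h$ and $\zeta=z-\Pi z$. Then
$$h^{-1/2}\|\zeta\|+h^{1/2}\|A_h\zeta\|+|\Pi z|_*\lesssim R. \tag{13}$$
The same holds for $z\in\mathcal D(L^*)\cap X$, with $g=(-ik+L^*)z$.

*Proof.* The second statement follows from the first, applied to $Jz$ and $-k$. Note that $|k|h\le1$ and $(|k|h)^{p+1}\le h^{1/2}$.

*Step 1: a scale of norms.* Let $m(\xi)=\min\{1,h|\xi|\}$. For $Y\in L^2(\mathbb R^d)$ put $E_j(Y)=\|m^j\hat Y\|_{L^2(\mathbb R^d)}$. Split $\hat Y$ at $|\xi|=1/h$, and apply the Bramble–Hilbert lemma to the low-frequency part. This gives
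$$\|(I-\Pi)(Y|_\Omega)\|\lesssim E_{p+1}(Y). \tag{14}$$

Let $\Delta_yY=Y(\cdot+y)-Y$. For $j\ge1$, the mean of $|e^{iy\cdot\xi}-1|^{2j}$ over $|y|\le h$ is comparable to $m(\xi)^{2j}$. By Plancherel's theorem, $E_j(Y)^2$ is therefore comparable to the mean of $\|\Delta_y^jY\|^2_{L^2(\mathbb R^d)}$. Since $M$ is Lipschitz, $\Delta_y^j(MY)-M\Delta_y^jY$ has norm $O(hE_0(Y))$ for $|y|\le h$. Hence
$$E_j(MY)\lesssim E_j(Y)+hE_0(Y)\qquad(0\le j\le p+1). \tag{15}$$

*Step 2: iteration.* Let $Z$ be the extension of $z$ by zero. Let $A(\xi)$ and $\mathcal C(\xi)$ be the matrices obtained by replacing $\partial_j$ with $\xi_j$. In both cases (W) and (M),
$$|A(\xi)v|^2+|\mathcal C(\xi)v|^2=|\xi|^2|v|^2 .$$
By Green's formulas, (11) and Lemma 6, we have in distributions on $\mathbb R^d$
$$(AZ,\mathcal CZ)=(-ikMZ,0)+G+\psi\,dS_\Gamma,\qquad\|G\|+\|\psi\|_\Gamma\lesssim R,$$
where $\psi=-(A(n)z,\mathcal C(n)z)$. Thus
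$$|\xi||\hat Z|\le|k||\widehat{MZ}|+|\hat G|+|\widehat{\psi\,dS_\Gamma}| .$$
Multiply by $m^{j+1}/|\xi|=m^j\min\{h,|\xi|^{-1}\}$ and take $L^2$ norms.

To bound the last term, treat each face of $\Gamma$ separately, in coordinates where it lies in $\{x_d=0\}$. The Fourier transform of its contribution does not depend on $\xi_d$, and
$$\int_{\mathbb R}\min\{h,|\xi_d|^{-1}\}^2\,d\xi_d=4h .$$
By Plancherel's theorem in the remaining variables, this term is $O(h^{1/2}\|\psi\|_\Gamma)$. Using (15), we obtain
$$E_{j+1}(Z)\lesssim|k|h\,E_j(Z)+h^{1/2}R\qquad(0\le j\le p).$$
Iterating gives $E_{p+1}(Z)\lesssim(|k|h)^{p+1}\|z\|+h^{1/2}R\lesssim h^{1/2}R$. By (14) and (15),
$$\|\zeta\|+\|(I-\Pi)(Mz)\|\lesssim h^{1/2}R .$$
With (11) and $|k|\le1/h$, this also gives $\|(I-\Pi)Az\|\lesssim h^{-1/2}R$.

*Step 3: derivatives and jumps.* We use the bubble function technique of [Ver]. Let $q=\Pi Az-A_h\Pi z\in V_h$. On an element $K$, let $\varphi$ be $q$ times the product of the barycentric coordinates. Then
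$$\|q\|_K^2\lesssim(q,\varphi)_K=-((I-\Pi)Az,\varphi)_K-(\zeta,A\varphi)_K .$$
An inverse estimate and Step 2 give $\|q\|\lesssim h^{-1/2}R$. Hence $\|A_h\zeta\|\lesssim h^{-1/2}R$.

On a mesh face $F$, put $q_F=A(n)[\Pi z]$. Let $\varphi$ be its face-bubble extension to the adjacent elements. It vanishes on all other faces and satisfies
$$\|q_F\|_F^2\lesssim\langle q_F,\varphi\rangle_F,\qquad h^{-1/2}\|\varphi\|+h^{1/2}\|\nabla\varphi\|+\|\varphi\|_F\lesssim\|q_F\|_F .$$
Green's formula gives
$$\langle q_F,\varphi\rangle_F=\langle A(n)z,\varphi\rangle_{\Gamma}-(A_h\zeta,\varphi)-(\zeta,A\varphi).$$
Estimating on the support of $\varphi$ and summing over $F$, we find
$$\sum_F\|q_F\|_F^2\lesssim\|z\|_\Gamma^2+h\|A_h\zeta\|^2+h^{-1}\|\zeta\|^2\lesssim R^2 .$$
Since $|A(n)(\tilde e,\tilde w)|^2=|\gamma\tilde e|^2+|\gamma'\tilde w|^2$, this yields $|\Pi z|_*\lesssim R$. ∎

## 6. Low frequencies

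In this section $\rho<\infty$, $|k|\le k_h$, and
$$u\in X_h,\qquad f=(ik+L_h)u,\qquad Q=\|f\|+|u|_* .$$
In general $X_h$ is not contained in $X$, so we must estimate both $P_Xu$ and $P_Nu$.

**Proposition 8.** $\|P_Xu\|\lesssim(1+\rho)\big(Q+\Lambda h^{1/2}\|u\|\big)$.

*Proof.* Put $g=P_Xu$, and let $z\in\mathcal D(L^*)\cap X$ solve $(-ik+L^*)z=g$. Then (13) holds for $\zeta=z-\Pi z$, with $R\lesssim(1+\rho)\|g\|$. Define
$$\Phi(v)=a_h(v,\Pi z)-(v,L^*z)_M .$$
We have
$$\|g\|_M^2=(u,g)_M=ik(u,z)_M+(u,L^*z)_M,\qquad(f,\Pi z)_M=ik(u,\Pi z)_M+a_h(u,\Pi z).$$
Subtracting, and writing $u=u^c-\delta$, gives
$$\|g\|_M^2=(f,\Pi z)_M+ik(u,\zeta)_M-\Phi(u^c)+\Phi(\delta).$$

The first term is $O(\|f\|R)$. Since $\zeta\perp V_h$, the second term satisfies
$$|k(u,\zeta)_M|=|k\,((M-\bar M)u,\zeta)|\lesssim\Lambda h^{1/2}\|u\|R .$$
For the third term, use (6), (9) and $A_hu\in V_h$:
$$|\Phi(u^c)|=|(MLu^c,\zeta)|=|(r,\zeta)|\lesssim|u|_*R .$$
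For the fourth term, $ML^*z=-Az+Sz$ gives
$$\Phi(\delta)=\big[a_h(\delta,\Pi z)+(\delta,A_h\Pi z)\big]+(\delta,A_h\zeta-Sz).$$
By (5), (13) and (8),
$$|\Phi(\delta)|\lesssim h^{-1/2}\|\delta\|R\lesssim|u|_*R .$$
Add the four bounds and divide by $\|g\|$. ∎

**Proposition 9.** The field $\nu=P_Nu$ satisfies
$$\|\nu\|\lesssim(1+\rho)\big(|k|h^{1/2}\|u\|+Q\big), \tag{16}$$
$$\|\nu\|\lesssim\frac{Q}{|k|h^{1/2}}+\Lambda h\|u\|\qquad(k\ne0). \tag{17}$$

*Proof.* By (7) and (9), $MLu^c=\Pi(ML_hu)+r-\ell$. Also $(I-\Pi)(\bar ML_hu)=0$. Hence
$$\|Lu^c-L_hu\|\lesssim h^{-1/2}|u|_*+\Lambda h\|L_hu\|,\qquad\|L_hu\|\le\|f\|+|k|\|u\|. \tag{18}$$
Since $N=\ker L^*$, we have $P_NLu^c=0$. Therefore $ik\nu=P_N(f+Lu^c-L_hu)$, and (18) gives (17).

For (16), put $y=P_Xu^c\in\mathcal D(L)\cap X$. Then $Ly=Lu^c$ and $\|y\|_M\le\rho\|Ly\|_M$. Lemma 7 at frequency zero, together with (18), gives
$$\|y-\Pi y\|\lesssim(1+\rho)h^{1/2}\|Lu^c\|\lesssim(1+\rho)\big(|k|h^{1/2}\|u\|+Q\big).$$
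Because $u\in X_h$ and $N_h\subset N$, the field $\nu$ is $M$-orthogonal to $N_h$. Its $M$-norm thus equals its $M$-distance from $N_h$. By (10), $\|\nu\|\lesssim\|\nu-\Pi\nu\|$. Finally, $\nu=u-y+P_X\delta$ and $\Pi u=u$, so
$$\|\nu\|\lesssim\|y-\Pi y\|+\|\delta\| .$$
With (8), this proves (16). ∎

## 7. Proof of Theorem 1

**(a)** Let $u\in X_h$ and $k\in\mathbb R$, and define $f$ and $Q$ as in Section 6.

Suppose first that $|k|\le k_h$. Fix a small constant $c>0$. Use (16) if $|k|h^{1/2}\le c/(1+\rho)$, and (17) otherwise. For $c$ small enough, this and Proposition 8 give
$$\|u\|\le\tfrac14\|u\|+C(1+\rho)\big(Q+\Lambda h^{1/2}\|u\|\big).$$
For $|k|\ge k_h$, the same inequality follows from Proposition 5. Choosing $c_0$ small, we get $\|u\|\lesssim(1+\rho)Q$ for every real $k$.

Since $|u|_*^2=\operatorname{Re}(f,u)_M$, this yields
$$\|u\|\lesssim(1+\rho)\big(\|f\|+\|f\|^{1/2}\|u\|^{1/2}\big).$$
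Hence $\|u\|_M\lesssim(1+\rho)^2\|f\|_M$, which is the resolvent bound. The operator $L_h$ is accretive on the finite-dimensional space $X_h$, so (GP) gives the decay.

**(b)** Let $f\in X$ and $\operatorname{Re}\lambda>0$. Put $u_h=(e_h,w_h)=(\lambda+L_h)^{-1}\Pi_Mf$. By the Laplace transform, $\|u_h\|_M\le(C'/\kappa')\|f\|_M$. Also $|u_h|_*^2\le\operatorname{Re}(f,u_h)_M$ is bounded. Along a subsequence, $u_h\rightharpoonup u=(e,w)$ in $L^2(\Omega)$, and
$$q_h:=(1-\theta)\gamma e_h+\theta\beta^{-1}\gamma'w_h\rightharpoonup q\quad\text{in }L^2(\Gamma_I).$$

Let $v=(\tilde e,\tilde w)$ be smooth on $\overline\Omega$, with $\gamma\tilde e=0$ on $\Gamma_D$. By (3),
$$a_h(u_h,v)=(u_h,(S-A)v)+\langle q_h,\gamma'\tilde w+\beta\gamma\tilde e\rangle_{\Gamma_I}.$$
By (4) and $A_hu_h\in V_h$, we have $a_h(u_h,v-\Pi v)=O(h^{1/2})$. Test the discrete equation with $\Pi v$ and pass to the limit:
$$\lambda(u,v)_M+(u,(S-A)v)+\langle q,\gamma'\tilde w+\beta\gamma\tilde e\rangle_{\Gamma_I}=(f,v)_M .$$
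Compactly supported $v$ give the differential equation. Taking $\tilde e=0$ then gives $\gamma e=q$ on $\Gamma_I$ and $\gamma e=0$ on $\Gamma_D$. Taking $\tilde w=0$ gives $\gamma'w=\beta q$ on $\Gamma_I$.

Thus $u=(\lambda+L)^{-1}f$, and $\|u\|_M\le(C'/\kappa')\|f\|_M$. Equivalently, $\|z\|_M\le(C'/\kappa')\|(\lambda+L)z\|_M$ for all $z\in\mathcal D(L)\cap X$. Let $\lambda\to ik$. ∎

## 8. Proofs of the corollaries

**Proof of Corollary 2.** Suppose $\Omega$ is convex. Then $\Gamma$ is connected and all its angles are less than $\pi$. A large multiple of $(x-x_0)-t(x-x_1)$, with $x_1\in\Omega$ and $t>0$ small, serves as $b$. So (G) holds.

For any $\Omega$ as in the corollary, we must show $\rho<\infty$. This is the classical Rellich–Morawetz computation; compare [FW, Section 2]. Let $z=(e,w)\in\mathcal D(L)\cap X$, let $g=(g_1,g_2)=(ik+L)z$, and put $P=\|g\|\|z\|$. By (1),
$$\|\gamma e\|_\Gamma^2+\|\gamma'w\|_{\Gamma_I}^2\lesssim P .$$
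Repeat the calculations of Lemma 6 with $b=x-x_0$. The last integral in (12) now equals $(2-d)\|v\|^2$, and $b\cdot n$ is constant on each face.

In case (M) we get
$$\|z\|^2=-\int_\Gamma\big(\mathcal B_b(e)+\mathcal B_b(w)\big)+O(P)\lesssim P .$$
In case (W) we get
$$d\|e\|^2+(2-d)\|w\|^2=\int_\Gamma\mathcal B_b(w)+O(P)\le CP .$$
Write $w=\nabla\phi$ and $g_2=\nabla\psi$. Choose the potentials to vanish on $\Gamma_D$, or to have zero mean on $\Gamma$ if $\Gamma_D=\emptyset$. Then $ik\phi+e=\psi+a$, with a constant $|a|\lesssim P^{1/2}$. Testing the first equation with $\phi$ gives
$$\|w\|^2-\|e\|^2=-(e,\psi+a)-(g_1,\phi)+\langle\beta e,\phi\rangle_{\Gamma_I}=O(P+P^{1/2}\|z\|).$$
Adding $d-1$ times this identity to the previous inequality gives $\|z\|^2\lesssim P+P^{1/2}\|z\|$.

In both cases $\|z\|\lesssim\|g\|$, so $\rho<\infty$. ∎

**Proof of Corollary 3.** We use a numerical range argument, as in [T]. Put $T_0=e^\pi/(2\kappa)$, and define a Hilbert norm on $X_h$ by
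$$\|u\|_\sharp^2=\|u\|_M^2+T_0^{-1}\int_0^\infty\|e^{-tL_h}u\|_M^2\,dt .$$
By Theorem 1, $\|u\|_M^2\le\|u\|_\sharp^2\le2\|u\|_M^2$. Moreover,
$$\operatorname{Re}(L_hu,u)_\sharp\ge\frac{\|u\|_M^2}{2T_0}\ge\frac{\|u\|_\sharp^2}{4T_0}.$$
By (7), $\|L_h\|\lesssim h^{-1}$. So in the new inner product, the numerical range of $\tau L_h$ lies in
$$\{\lambda:\ \operatorname{Re}\lambda\ge\tau/(4T_0),\ |\lambda|\le C\tau/h\}.$$

Near the origin, $\log|\mathcal R(-x-iy)|$ is nonpositive for $x=0$ and has $x$-derivative at most $-\frac12$. Thus $|\mathcal R(-\lambda)|\le e^{-\operatorname{Re}\lambda/2}$ on the set above, if $c_2$ is small.

The Crouzeix–Palencia theorem [CP] bounds the norm of a holomorphic function of an operator by $1+\sqrt2$ times its supremum on the numerical range. Therefore
$$\|\mathcal R(-\tau L_h)^j\|_M\le\sqrt2(1+\sqrt2)\,e^{-j\tau/(8T_0)} .$$
Since $8T_0<100/\kappa$, the claim follows. ∎

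**Proof of Corollary 4.** Put $\eta=u-\Pi_Mu$, and define $r_h\in V_h$ by $(r_h,v)_M=a_h(\eta,v)$ for $v\in V_h$. Since $a_h(\cdot,v)=0$ for $v\in N_h$, we have $r_h\in X_h$. Orthogonality gives
$$(\eta,A_hv)=(\eta,(M^{-1}-\bar M^{-1})A_hv)_M=O(\|\eta\|\|v\|).$$
By (5) and standard approximation estimates,
$$|(r_h,v)_M|\lesssim h^{s-1/2}\|u\|_{H^s}\big(\|v\|+|v|_*\big). \tag{19}$$

For $v\in X_h$, let $v(t)=e^{-tL_h^*}v$. The energy identity and Theorem 1 give
$$\int_j^{j+1}|v(t)|_*^2\,dt\le\tfrac12\|v(j)\|_M^2\lesssim e^{-2\kappa j}\|v\|^2 .$$
Apply Cauchy–Schwarz on each interval and sum over $j\ge0$:
$$\int_0^\infty\big(\|v(t)\|+|v(t)|_*\big)\,dt\lesssim\kappa^{-1}\|v\|. \tag{20}$$

In case (b), $ik+L_h$ is invertible on both $X_h$ and $N_h$, so $u_h$ exists and is unique. By (6), the field $\chi=u_h-\Pi_Mu$ is given in cases (a) and (b) respectively by
$$\chi(t)=\int_0^te^{-t'L_h}r_h(t-t')\,dt',\qquad\chi=\int_0^\infty e^{-ikt'}e^{-t'L_h}r_h\,dt' .$$
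Pair these with $v\in X_h$ and use (19) and (20). Then add $\|\eta\|\lesssim h^s\|u\|_{H^s}$. ∎
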